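\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Ext}{\mathrm{Ext}}

\title{A Short Proof of Four Uniform Differentials on the Adams 4-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benson and Li that the $f_j$, $p_j$, $D_3(j)$, and $p_j'$ families support uniform nonzero differentials in the classical Adams spectral sequence. The higher rows of the Cartan-Eilenberg spectral sequence are removed by general vanishing results, in place of an enumeration. This yields a criterion for a product with $h_0$ to be nonzero, which we check on about a dozen classes in total. The argument also settles the two cases $p_2'$ and $p_3'$ which were left open.
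\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Adams spectral sequence
\[
\Ext_\A(\F,\F)\Rightarrow\pi_\ast\mathbb{S}_2
\]
carries an operation $\Sq^0$ on its $E_2$ page which preserves filtration and doubles internal degree. Iterating it arranges each line into families, and Minami (\cite{Minami}) predicted that these families are almost invisible in homotopy:

\begin{conj}[New Doomsday]
Each $\Sq^0$ family contains only finitely many classes which are nonzero on the $E_\infty$ page.
\end{conj}

The model case is Adams' differential $d_2(h_j)=h_0h_{j-1}^2\neq0$ for $j\geq4$ (\cite{Adams}). Burklund and Xu (\cite{BX}) proved that $d_4(h_j^3)=h_0^3g_{j-2}\neq0$ for $j\geq6$. They conjectured that every nontrivial family eventually supports nonzero differentials of a fixed length, with targets a fixed multiple of another family. Weinan Lin (\cite{WLin}) has recently shown that this Uniform Doomsday Conjecture fails for the classes $h_j^2$. It does hold for four of the seven indecomposable families on the 4-line, by the following theorem of Benson and Li, which we reprove here:

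\begin{thm}[Main Theorem, \cite{BL}]\label{thm:main}
For every $j\geq0$ there are nonzero Adams differentials
\[
\begin{split}
d_3(f_{j+2}) &= h_1h_{j+4}Q_3(j), \\
d_2(p_{j+4}) &= h_0h_{j+3}p_{j+3}', \\
d_2(D_3(j+2)) &= h_0K_{j+1}, \\
d_2(p_{j+4}') &= h_0T_{j+3}.
\end{split}
\]
\end{thm}

\begin{rem}
We also obtain $d_2(p_2')=h_0T_1\neq0$ and $d_2(p_3')=h_0T_2\neq0$, which are left open in \cite{BL}.
\end{rem}

The formulas themselves follow from Bruner's work on power operations. The difficulty is that the targets lie in filtrations 6 and 7, while the $E_2$ page is completely known only through filtration 5. Benson and Li list the possible sources of a Cartan-Eilenberg differential hitting each target, well over a hundred classes in all. They then cancel these classes one at a time, with the help of fourfold Massey products and a machine-computed bracket.

Our argument uses the same spectral sequences but avoids these lists. The rows of the Cartan-Eilenberg spectral sequence are the cohomology groups of the symmetric powers of a single comodule $M$, and we make three observations about them.
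\begin{enumerate}
\item The high rows occur only in low cohomological degrees, where they vanish because of two elementary identities in the Steenrod algebra.
\item What remains of the obstruction to $h_0x\neq0$ is one cohomology group, with coefficients in the double of $M$ or in $\Lambda^2M$. It need only be computed modulo the largest $h_n$ which fits in its degree.
\item The spectral sequence can be read backwards, so that the known 5-line bounds the cohomology of $M$. This replaces the higher Massey products.
\end{enumerate}
Along the way we prove that $h_0h_{j+4}Q_3(j)\neq0$ for all $j$ (Proposition \ref{prop:h0y}). The treatment of the $f_j$ family in \cite{BL} starts from this fact, but we did not find a proof of it there. Beyond the 5-line, the only tabulated values of Ext that we use are in stems at most 83.

Section \ref{sec:recollections} sets up the spectral sequences, and Section \ref{sec:differentials} derives the formulas for the differentials. Section \ref{sec:criterion} proves the criterion for multiplication by $h_0$, and the following three sections apply it to the four families. The appendix contains two low-degree checks needed for the $f_j$ family.

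\section{Acknowledgments}

The statement of Theorem \ref{thm:main} and the derivation of the $d_3$ formula, including the identification of its target, are due to Benson and Li. Studying the Cartan-Eilenberg spectral sequence through a filtration by cells is the method of Burklund and Xu. Proposition \ref{prop:CE}(b) is a case of Lemma 3.3 of \cite{WLin}, where the spectral sequence is iterated to prove vanishing results in degrees near a power of 2. The use of the conjugation $\chi$ in Proposition \ref{prop:vanishing}(a) is Wood's trick (\cite{Wood}), and the bound in part (b) has the same shape as the Bockstein differentials found by Andrews (\cite{Andrews}) at odd primes.

\section{Recollections on Ext and the Burklund-Xu Method}\label{sec:recollections}

Let $\A=\F[\xi_1,\xi_2,\dots]$ be the dual Steenrod algebra. For a left comodule $N$ we write
\[
H^{s,t}(N)=\Ext_\A^{s,t}(\F,N),\qquad H^{s,t}=H^{s,t}(\F),\qquad \theta=\Sq^0:H^{s,t}\to H^{s,2t}.
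\]
The suspension $\Sigma N$ raises degrees by one, and the double $\Phi N$ is obtained by doubling degrees and squaring the coefficients of the coaction. The \emph{digits} of an integer are the powers of 2 in its binary expansion. Every way of writing an integer as a sum of powers of 2 arises from its digits by repeatedly splitting a term in half.

\subsection{The Adams 5-Line}

W.-H. Lin and Chen (\cite{WHLin}, \cite{Chen}) give a presentation of $H^{s,\ast}$ for $s\leq5$. The generators are $Ph_1\in H^{5,14}$, $Ph_2\in H^{5,16}$, and the $\Sq^0$ families starting with the following classes:
\[
\begin{array}{c|l|l}
s&\text{first members}&\text{internal degrees}\\ \hline
1&h_0&1\\
3&c_0&11\\
4&d_0,\ e_0,\ f_0,\ g_1,\ p_0,\ D_3(0),\ p_0'&18,\ 21,\ 22,\ 24,\ 37,\ 65,\ 73\\
5&n_0,\ x_0,\ D_1(0),\ H_1(0),\ Q_3(0)&36,\ 42,\ 57,\ 67,\ 72\\
5&K_0,\ J_0,\ T_0,\ V_0,\ V_0',\ U_0&130,\ 133,\ 146,\ 161,\ 257,\ 265
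\end{array}
\]
We use the following facts, which are read off from that presentation.
\begin{enumerate}
\item[(E1)] Through filtration 5, the relations among the $h_i$ are generated by
\[
h_ih_{i+1}=h_ih_{i+2}^2=h_i^2h_{i+3}^2=h_0^4h_3=0,\qquad h_{i+1}^3=h_i^2h_{i+2}.
\]
Also $h_ic_k=0$ for $i=k-1,k,k+2,k+3$.
\item[(E2)] If $s\leq4$ and $t<2^{n-1}$, then multiplication by $h_n$ is injective on $H^{s,t}$. Its image contains no nonzero monomial $h_{n-1}^2h_{i_1}\cdots h_{i_{s-1}}$.
\item[(E3)] If $s\leq5$ and $t\equiv3\pmod4$, then $H^{s,t}$ is spanned by products of $h_0^3$ or $c_0$ with classes $h_i$, $i\geq3$, unless $s=5$ and $t\in\{19,23,67,75\}$. The only nonzero group with $s\leq 5$ and $t\equiv7\pmod8$ is $H^{5,23}=\F\{h_0f_0\}$.
\item[(E4)] Let $u=11\cdot2^j$ with $j\geq3$. Then $\bigoplus_{s\leq4}H^{s,u}$ has basis $c_j$, $f_{j-1}$, $h_j^3h_{j+3}$. For $s\leq4$ the map $h_0:H^{s,u}\to H^{s+1,u+1}$ is onto. It is injective unless $(s,u)=(4,88)$, when its kernel is spanned by $h_3^3h_6$.
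\item[(E5)] For $j\geq2$ we have $H^{4,5\cdot2^j}=H^{5,3\cdot2^j}=0$ and $h_0h_{j+4}c_j\neq0$. The classes $h_ip_i'$, $h_2e_0$, $h_5e_0$, $h_2D_3(0)$, $h_7D_3(0)$, and $h_8D_3(0)$ are nonzero.
\end{enumerate}
From the charts in stems 81 to 83 (\cite{charts}, \cite{BR}) we take three more products:
\begin{equation}\label{eq:charts}
h_0h_6f_0\neq0,\qquad h_0h_4Q_3(0)\neq0,\qquad h_1h_4Q_3(0)\neq0.
\end{equation}

\subsection{Burklund-Xu Differentials}

Let $M$ be the comodule with basis $m_0,m_1,\dots$, where $m_a$ has degree $2^a$ and coaction $\sum_i\xi_{a-i}^{2^i}\otimes m_i$. Write $S^k$ for its $k$th symmetric power and $\Lambda^2$ for its exterior square, with basis $m_{a,b}=m_a\wedge m_b$ for $a<b$. We identify $\Phi M$ with $M/m_0$, so that it has basis $m_1,m_2,\dots$. Setting $m_0=0$ gives exact sequences
\begin{equation}\label{eq:m0}
0\to\Sigma S^{k-1}\xrightarrow{m_0}S^k\to\Phi S^k\to0,\qquad
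0\to\Sigma\Phi M\xrightarrow{m_0}\Lambda^2\to\Phi\Lambda^2\to0.
\end{equation}

Filtering a comodule $N$ by its basis elements, or \emph{cells}, gives a spectral sequence from $N\otimes H(N')$ to $H(N\otimes N')$. For $N=\Phi M$, the coaction and the bracket $\langle h_i,h_{i+1},h_i\rangle=h_{i+1}^2$ give the differentials
\begin{align}
m_b\cdot z&\mapsto m_{b-1}\cdot h_{b-1}z&&(b\geq2),\tag{D1}\\
m_b\cdot h_{b-2}z&\mapsto m_{b-2}\cdot h_{b-1}^2z&&(b\geq3).\tag{D2}
\end{align}
For $N=\Lambda^2$ or $\Phi\Lambda^2$ we order the cells $m_{a,b}$ lexicographically. Then (D1) and (D2) apply to the index $b$ as long as it stays larger than $a$, and we also have
\begin{equation}
m_{a,a+1}\cdot z\mapsto m_{a-1,a+1}\cdot h_{a-1}z\qquad(a\geq2).\tag{D3}
\end{equation}
By (D1), the classes $m_b\cdot z$ and $m_{a,b}\cdot z$ are boundaries whenever $h_b$ divides $z$.

Let $C_n$ be the comodule with two cells, in degrees $0$ and $2^n$, attached by $h_n$. If $H^{s,t}(N\otimes C_n)=0$, then every class in $H^{s,t}(N)$ is divisible by $h_n$. The group $H^{s,t}(C_n)$ contains $H^{s,t}/h_n$, and by (E2) the two are equal when $s\leq4$ and $t<3\cdot2^{n-1}$. In this range, tensoring with $C_n$ simply deletes the multiples of $h_n$.

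\subsection{Cartan-Eilenberg Differentials}

Let $\mathcal{P}\subset\A$ be the subalgebra of squares and $\mathcal{Q}$ the exterior quotient. The Cartan-Eilenberg spectral sequence (\cite{Ravenel}, A1.3.14) converges to $H(N)$ and has $\Ext_\mathcal{P}(\F,\Ext_\mathcal{Q}^\ell(\F,N))$ as its \emph{row} $\ell$. Differentials lower the row and raise the total cohomological degree by one. We identify $\mathcal{P}$ with $\A$ by halving degrees. The differentials are then linear over $H^{\ast,\ast}$, which acts on the abutment through $\theta$.

Let $Z_{k,\ell}$ be the kernel of the comodule map
\[
S^k\otimes S^\ell\to S^{k-1}\otimes S^{\ell+1},\qquad \varphi\otimes\varphi'\mapsto\sum_a\frac{\partial\varphi}{\partial m_a}\otimes m_a\varphi'.
\]
In particular, $Z_{1,1}=\Lambda^2$.

\begin{prop}\label{prop:CE}
Groups with nonintegral internal degree are understood to be zero.
\begin{enumerate}[(a)]
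\item The term of row $\ell$ which contributes to $H^{s,t}(\Phi N)$ is $H^{s-\ell,(t+\ell)/2}(N\otimes S^\ell)$.
\item Let $k$ be odd. The term of row $\ell\geq1$ which contributes to $H^{s,t}(S^k)$ is $H^{s-\ell,(t+\ell)/2}(Z_{k,\ell})$. Row $0$ vanishes for even $t$. For $k=1$ it is $H^{s,(t-1)/2}$, with edge map $x\mapsto m_0\cdot\theta x$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\Ext_\mathcal{Q}(\F,\F)=\F[q_0,q_1,\dots]$, whose part of length $\ell$ is $\Sigma^{-\ell}\Phi S^\ell$. Since $\mathcal{Q}$ coacts trivially on $\Phi N$, this gives (a).

The group $\Ext_\mathcal{Q}(\F,\bigoplus_kS^k)$ is the homology of $\F[m_0,m_1,\dots,q_0,q_1,\dots]$ under the differential $m_0D$, where $D=\sum_aq_a\,\partial/\partial m_{a+1}$. The homology of $D$ itself is $\F[m_0,m_1^2,m_2^2,\dots]$, concentrated in $\ell=0$. For $\ell\geq1$ we therefore obtain $\ker D/m_0\ker D$, which the map $S^k\to\Phi S^k$ identifies with $\Sigma^{-\ell}\Phi Z_{k,\ell}$. For $\ell=0$ we obtain the length $k$ part of $\F[m_0,m_1^2,\dots]$. This lies in odd degrees, and it is spanned by $m_0$ when $k=1$.
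\end{proof}

When $N=\F$ in (a), the edge map in even degrees is $\theta$. In odd degrees the lowest row is row 1, and its edge map is
\[
\tau:H^{s,t}(M)\to H^{s+1,2t-1},\qquad\tau(m_0\cdot x)=h_0\,\theta x.
\]

\section{Obtaining the Differentials}\label{sec:differentials}

Bruner's formula (\cite{Bruner}, Chapter VI) gives the following differentials for $j\geq1$, as recorded in Example 1.23 of \cite{BX}:
\begin{equation}\label{eq:d2}
\begin{gathered}
d_2(c_{j+1})=h_0f_j,\qquad d_2(f_{j+1})=0,\\
d_2(p_{j+1})=h_0h_jp_j',\qquad d_2(D_3(j+1))=h_0K_j,\qquad d_2(p_{j+1}')=h_0T_j.
\end{gathered}
\end{equation}
For the $d_3$ differential we need one more case of the formula:

\begin{thm}[\cite{Bruner}]\label{thm:bruner}
Let $x\in H^{s,t}$, and suppose that $t-i+1$ has $2$-adic valuation $4a+b$ with $0\leq b\leq3$. If $8a+2^b>s-i+1$, then $d_3(\Sq^ix)=\Sq^{i+1}d_2(x)$.
\end{thm}

As in \cite{BL}, we take $f_j=\Sq^1c_j$, and we take $Q_3(0)$ to be the class $5_{39}$ in Bruner's minimal resolution. Put
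\[
y_j=\Sq^2f_j=\theta^jy_0\in H^{6,11\cdot2^{j+2}}.
\]
Bruner, Nassau, and Tilson (\cite{BNT}) show that $\Sq^1f_0=0$ and $y_0=6_{16}$. Products and $\Sq^0$ in this resolution are tabulated in \cite{BR}, and the two entries we need, which were located by Benson and Li, are $\theta(6_{16})=6_{63}=h_4\cdot5_{39}$. Hence
\begin{equation}\label{eq:y}
y_{j+1}=h_{j+4}Q_3(j)\qquad(j\geq0).
\end{equation}

\begin{prop}\label{prop:d3}
For $j\geq0$ we have $d_3(f_{j+2})=h_1y_{j+1}$.
\end{prop}
\begin{proof}
The internal degree of $c_{j+2}$ is divisible by 4, so Theorem \ref{thm:bruner} applies with $s=3$ and $i=1$. The Cartan formula gives
\[
d_3(f_{j+2})=\Sq^2(h_0f_{j+1})=h_1\Sq^2f_{j+1}+h_0^2\Sq^1f_{j+1}=h_1y_{j+1}.\qedhere
\]
\end{proof}

\section{A Criterion for Multiplication by $h_0$}\label{sec:criterion}

We first prove the vanishing results which dispose of the high rows for all four families. Write $\nu$ for the 2-adic valuation.

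\begin{prop}\label{prop:vanishing}\leavevmode
\begin{enumerate}[(a)]
\item $H^{0,t}(S^k)=0$ for $t\neq k$. If $\ell\leq2$, then $H^{0,t}(S^k\otimes S^\ell)=0$ for $t>2k+\ell$.
\item If $H^{1,r+k}(S^k)\neq0$, then $k<r<k+2^{\nu(r)+1}$. So for $k\leq4$, either $r\leq6$ or $r$ is a power of $2$, and for $k=3$ we have $r\in\{4,6,8,16,32,\dots\}$.
\item $H^{2,t}(S^3)=0$ for even $t>14$.
\end{enumerate}
\end{prop}
\begin{proof}
Sending $m_a$ to $\xi_a$, with $\xi_0=1$, identifies $\Sigma^{-k}S^k$ with the polynomials of length at most $k$ in $\A$. Its only primitives are the scalars, which is the first claim of (a). Its dual is $A/B_k$, where $A$ is the Steenrod algebra and $B_k$ is the left ideal spanned by the Milnor basis elements $\Sq(r_1,r_2,\dots)$ with $\sum r_i>k$.

(a) The module $A/B_k\otimes A/B_\ell$ is generated by $1\otimes A/B_\ell$. For $\ell\leq2$, the module $A/B_\ell$ has dimension at most one in each degree $r$. It is spanned there by $\chi\Sq^r$, since $\chi\Sq^r$ is the sum of all Milnor basis elements of degree $r$ (\cite{Milnor}). The Cartan formula gives
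\begin{equation}\label{eq:chi}
\sum_i\Sq^i(1\otimes\chi\Sq^{r-i})=\Sq^r\otimes1.
\end{equation}
The right side is zero for $r>k$, so there are no indecomposables in such degrees.

(b) The group in question is dual to the indecomposables of $B_k$ in degree $r$. Each $B_{i-1}/B_i$ is dual to $\Sigma^{-i}\Phi S^i$, which has only one nonzero primitive, so it is generated by $\Sq^i$. Thus $B_k$ is generated by the $\Sq^i$ with $i>k$.

Regard ring maps $\A\to\F[X,Y]$ as power series with coefficients in $A$. The series $\sigma(X)=\sum\Sq^iX^i$ sends $\xi_1$ to $X$ and the other $\xi_i$ to zero. Let $\rho$ send $\xi_i$ to $X^{2^{i-1}-1}Y^{2^{i-1}}$ for $i\geq1$. The product $\rho\cdot\sigma(X)$ sends $\xi_i$ to $\rho(\xi_i)+\rho(\xi_{i-1})^2X$, so
\[
\sigma(X+Y)=\rho\cdot\sigma(X).
\]
Take $p=2^{\nu(r)}$, so that $\binom rp$ is odd, and compare coefficients of $X^{r-p}Y^p$. The terms of $\rho$ with $Y$-exponent $p$ have total degree less than $2p$. Hence $\Sq^r=\sum_{p\leq i<2p}\rho_i\Sq^{r-i}$ with $\rho_i\in A$ of degree $i$. If $r\geq k+2p$, this shows that $\Sq^r$ is decomposable in $B_k$.

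(c) By Proposition \ref{prop:CE}(b), the only contribution is $H^{0,t/2+1}(Z_{3,2})$, and this vanishes by (a).
\end{proof}

\begin{cor}\label{cor:tau}
The map $\tau:H^{s,t}(M)\to H^{s+1,2t-1}$ is injective in each of the following cases:
\begin{enumerate}[(i)]
\item $s\leq3$ and $t>2$;
\item $s=4$, $t>8$, and $t-2$ is not a power of $2$;
\item $s=5$ and $t>13$ is odd;
\item $s=6$ and $t=2v+1$, where $v=11\cdot2^j$ with $j\geq2$.
\end{enumerate}
\end{cor}
\begin{proof}
A differential hitting $H^{s,t}(M)$ starts in $H^{s-3,t+1}(S^3)$ or $H^{s-5,t+2}(S^5)$. Proposition \ref{prop:vanishing} applies directly to all of these groups except $H^{3,2v+2}(S^3)$ in case (iv). The only contribution to that group is $H^{1,v+2}(Z_{3,2})$, which embeds in $H^{1,v+2}(S^3\otimes S^2)$ because $H^{0,v+2}(S^2\otimes S^3)=0$. Filter $S^2$ by cells. By Proposition \ref{prop:vanishing}(b), a nonzero term requires $v-1-2^a-2^b$ to be 6 or a power of 2. This is impossible, since $v-7$ has at least three digits and $v-1$ has at least four.
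\end{proof}

We can now state the criterion.

\begin{prop}\label{prop:criterion}
Suppose that $x\in H^{s,v}$ is not divisible by $h_n$, and that $v>12$ is even.
\begin{enumerate}[(a)]
\item If $s=5$ and $H^{4,v+1}(\Phi M\otimes C_n)=0$, then $h_0\,\theta x\neq0$.
\item Suppose that $s=5$, or that $s=6$ and $v=11\cdot2^j$ with $j\geq2$. If the three groups
\begin{equation}\label{eq:three}
H^{s-2,v}(M\otimes C_n),\qquad H^{s-1,v-1}(C_n),\qquad H^{s-2,v+1}(\Phi\Lambda^2\otimes C_n)
\end{equation}
vanish, then $h_0\,\theta^2x\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The kernel of $m_0:H^{5,v}\to H^{5,v+1}(M)$ is the image of $H^{4,v+1}(\Phi M)$, so it consists of multiples of $h_n$. Hence $m_0\cdot x\neq0$, and Corollary \ref{cor:tau} applies.

(b) By Corollary \ref{cor:tau}, it suffices to show that $m_0\cdot\theta x\neq0$ in $H^{s,2v+1}(M)$. By Proposition \ref{prop:CE}(b), we must show that $x$ is not hit from
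\[
H^{s-2,v+1}(\Lambda^2),\qquad H^{s-4,v+2}(Z_{1,3}),\qquad\text{or}\qquad H^{s-6,v+3}(Z_{1,5}).
\]
The hypothesis and \eqref{eq:m0} give $H^{s-2,v+1}(\Lambda^2\otimes C_n)=0$, so the first group hits only multiples of $h_n$. The third group is zero by Proposition \ref{prop:vanishing}(a).

To see that the second group is zero, divide the multiplication map $M\otimes S^3\to S^4$ by the isomorphism $m_0\otimes S^3\to m_0S^3$. This gives an exact sequence
\[
0\to Z_{1,3}\to\Phi M\otimes S^3\to\Phi S^4\to0.
\]
The only contribution to $H^{s-5,v+2}(\Phi S^4)$ is $H^{s-5,v/2+1}(S^4)$, which vanishes by Proposition \ref{prop:vanishing}. The cell $m_a$ of $\Phi M$ contributes $H^{s-4,v+2-2^a}(S^3)$ to $H^{s-4,v+2}(\Phi M\otimes S^3)$. This has even internal degree, so it vanishes by Proposition \ref{prop:vanishing}(b) or (c), unless $(s,v,a)=(6,44,5)$. In that case (D1) is injective on $m_5\cdot H^{2,14}(S^3)$ by Proposition \ref{prop:44}.
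\end{proof}

\section{The $p_j$ Family}

\begin{thm}
For $j\geq3$ we have $d_2(p_{j+1})=h_0h_jp_j'\neq0$.
\end{thm}
\begin{proof}
By \eqref{eq:d2}, we need $h_0\,\theta^2x\neq0$ for $x=h_{j-1}p_{j-1}'$ and $j\geq2$. We apply Proposition \ref{prop:criterion}(b) with
\[
n=j+5,\qquad v=37\cdot2^j=2^j+2^{j+2}+2^n.
\]
By (E5), $x$ is nonzero and not divisible by $h_n$.

The two cells of $C_n$ contribute $H^{3,v}(M)$ and $H^{3,5\cdot2^j}(M)$ to the first group in \eqref{eq:three}. The map $\tau$ embeds both in the 4-line in degrees congruent to 7 mod 8, so both vanish by (E3). The second group vanishes by (E3), since neither $v-4$ nor $v-12$ is a power of 2.

For the third group, consider a class $m_{a,b}\cdot z$ with $a\geq1$. Here $z$ has filtration 3 and odd degree. It cannot be $c_0$, since $v-10$ has at least three digits. So we may take $z=h_0h_ih_k$ with $2^a+2^b+2^i+2^k=v$ and $i,k\neq n$. On the classes with $b=n$, the differential (D1) is injective by (E2). Otherwise the four exponents are $j,j+2,n-1,n-1$. If $b=n-1$, then $h_b$ divides $z$ and the class is a boundary. One class remains, and it supports the differential
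\[
m_{j,j+2}\cdot h_0h_{j+4}^2\mapsto m_{j,j+1}\cdot h_0h_{j+1}h_{j+4}^2,
\]
whose target is nonzero modulo $h_n$ by (E1) and (E2).
\end{proof}

\section{The $D_3(j)$ and $p_j'$ Families}

\begin{thm}
For $j\geq1$ we have $d_2(D_3(j+1))=h_0K_j\neq0$ and $d_2(p_{j+1}')=h_0T_j\neq0$.
\end{thm}
\begin{proof}
The formulas are in \eqref{eq:d2}. We apply Proposition \ref{prop:criterion}(a) to the indecomposables $K_{j-1}$ and $T_{j-1}$, with $n=j+6$ and with $v=65\cdot2^j$ and $v=73\cdot2^j$ respectively. Consider a class $m_a\cdot z$, where $a\geq1$ and $z\in H^{4,v+1-2^a}$ is a monomial not divisible by $h_n$. On the classes with $a=n$, the differential (D1) is injective by (E2), so assume that $a<n$.

The degree of $z$ is odd, at least 67, and not 73, so $z$ is decomposable. If $z=h_0c_i$, then $11\cdot2^i=v-2^a$ lies between $33\cdot2^j$ and $73\cdot2^j$. It would equal $44\cdot2^j$, but 21 and 29 are not powers of 2. If $z=h_ic_0$, then $v-10=2^a+2^i\leq2^n$. This forces $v\in\{130,260,520\}$, but then $v-10$ has more than two digits.

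Therefore $z=h_0h_ih_kh_\ell$ with $2^a+2^i+2^k+2^\ell=v$. The four exponents are
\[
\begin{array}{ll}
(j-1,j-1,j+5,j+5)\ \text{ or }\ (j,j+4,j+4,j+5)&\text{if }v=65\cdot2^j,\\
(j,j+3,j+5,j+5)&\text{if }v=73\cdot2^j.
\end{array}
\]
If $a$ is a repeated exponent, the class is a boundary. Since $h_{j+4}h_{j+5}=h_{j+3}h_{j+5}^2=0$, one class remains for each value of $v$, and (D1) gives
\[
\begin{split}
m_{j+5}\cdot h_0h_jh_{j+4}^2&\mapsto m_{j+4}\cdot h_0h_jh_{j+4}^3,\\
m_{j+3}\cdot h_0h_jh_{j+5}^2&\mapsto m_{j+2}\cdot h_0h_jh_{j+2}h_{j+5}^2.
\end{split}
\]
For $j=1$ the sources are zero, and for $j\geq2$ the targets are nonzero modulo $h_n$ by (E1) and (E2).
\end{proof}

\section{The $f_j$ Family}

\begin{thm}\label{thm:f}
For $j\geq0$ we have $d_3(f_{j+2})=h_1h_{j+4}Q_3(j)\neq0$.
\end{thm}

The target is $h_1y_{j+1}=\theta(h_0y_j)$. We show first that $h_0y_j$ is nonzero, then that $\theta$ is injective in its bidegree, and finally that the target is not hit by an Adams $d_2$.

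\subsection{Burklund-Xu Differentials}

\begin{prop}\label{prop:h0y}
For $j\geq1$ we have $h_0y_j\neq0$.
\end{prop}
\begin{proof}
The case $j=1$ is in \eqref{eq:charts}. Let $j\geq2$. By induction $y_{j-1}\neq0$, so $y_{j-2}\neq0$. We apply Proposition \ref{prop:criterion}(b) to $y_{j-2}$ with
\[
n=j+3,\qquad v=11\cdot2^j=2^j+2^{j+1}+2^n.
\]
This class is not divisible by $h_n$, since $H^{5,3\cdot2^j}=0$.

The first two groups in \eqref{eq:three} are built from the cokernel of $h_n$ in $H^{4,v}(M)$ and $H^{5,v-1}$, and the kernel of $h_n$ on $H^{4,3\cdot2^j}(M)$ and $H^{5,3\cdot2^j-1}$. By Corollary \ref{cor:tau} and (E3), these four groups vanish with three exceptions. For $j=2$, the group $H^{5,43}$ is spanned by $h_0^3h_3h_5$, a multiple of $h_n$. For $j=3$, multiplication by $h_6$ is injective on $H^{5,23}$ by \eqref{eq:charts}. For $j=2$, the map $\tau$ embeds $H^{4,12}(M)$ in $H^{5,23}$, so $h_5$ is injective on it for the same reason.

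For the third group, consider a class $m_{a,b}\cdot z$, where $a\geq1$ and $z$ is a nonzero monomial of filtration 4 and odd degree. We may assume that neither $h_n$ nor $h_b$ divides $z$.

If $z=h_0h_ih_kh_\ell$, then the exponents $a,b,i,k,\ell$, after subtracting $j$ and reordering, are one of
\[
(-2,-2,-1,1,3),\quad(-1,-1,1,2,2),\quad(-1,-1,0,0,3),\quad(0,0,0,2,2),\quad(0,1,1,1,2).
\]
By (E1), the first two patterns give only the first two rows of the table below. In the third pattern $z$ is divisible by $h_n$ or by $h_{j-1}h_j=0$. The last two give only $m_{j,j+2}\cdot h_0h_j^2h_{j+2}$, where $h_b$ divides $z$.

If $z=h_0c_i$, then $11(2^j-2^i)$ has two digits. This forces $i=j-2$ and gives the third row. If $z=h_ic_0$, then $v-10$ has at most three digits. This forces $j=2$ and gives $m_{1,4}\cdot h_4c_0$, where $h_b$ divides $z$. If $z$ is indecomposable, then one of $v-20$, $v-36$, $v-64$, $v-72$ has two digits. This forces $j\leq6$ and gives the last five rows.
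\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|ll}
\text{class}&\text{occurs for}&\text{differential}\\ \hline
m_{j-1,j+3}\cdot h_0h_{j-2}^2h_{j+1}&j=2,\ j\geq5&\text{hits }m_{j-1,j+1}\cdot h_0h_{j-2}^2h_{j+2}^2&\text{(D2)}\\
m_{j-1,j+1}\cdot h_0h_{j-1}h_{j+2}^2&j\geq3&\text{is hit by }m_{j-1,j+3}\cdot h_0h_{j-1}h_{j+1}&\text{(D2)}\\
m_{j-2,j+3}\cdot h_0c_{j-2}&j\geq4&\text{hits }m_{j-2,j+2}\cdot h_0h_{j+2}c_{j-2}&\text{(D1)}\\
m_{3,4}\cdot e_0&j=2&\text{hits }m_{2,4}\cdot h_2e_0&\text{(D3)}\\
m_{2,6}\cdot e_0&j=3&\text{hits }m_{2,5}\cdot h_5e_0&\text{(D1)}\\
m_{3,4}\cdot D_3(0)&j=3&\text{hits }m_{2,4}\cdot h_2D_3(0)&\text{(D3)}\\
m_{5,8}\cdot D_3(0)&j=5&\text{hits }m_{5,7}\cdot h_7D_3(0)&\text{(D1)}\\
m_{7,9}\cdot D_3(0)&j=6&\text{hits }m_{7,8}\cdot h_8D_3(0)&\text{(D1)}
\end{array}
\]
The targets in filtration 5 are nonzero by (E1) and (E5). They are not divisible by $h_n$, by (E2) in the first row and for degree reasons in the others. For fixed $j$ they lie on different cells, and every source not listed is a boundary, so none of them is hit earlier. Thus the third group vanishes.
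\end{proof}

\subsection{Cartan-Eilenberg Differentials}

For the rest of this section, let $u=11\cdot2^j$ with $j\geq3$. We first use the 5-line to compute some of the cohomology of $M$.

\begin{prop}\label{prop:even}
Let $s\leq4$, and let $t=u+2$ or $t=u+2-2^a>0$ with $a\geq1$. Then $H^{s,t}(M)=0$, unless $(u,s,t)=(88,4,86)$. In that case $\tau$ embeds it in $\F\{h_5h_7c_0\}$.
\end{prop}
\begin{proof}
Since $u$ has three digits, Corollary \ref{cor:tau} embeds the group in $H^{s+1,2t-1}$. The degree $2t-1$ is 51 or at least 99, so by (E3) we need only consider multiples of $c_0$ and $h_0^3$. A multiple of $c_0$ requires $u-4$ to have at most three digits. Then $u=88$, and since $h_3c_0=0$, the class is $h_5h_7c_0$.

A nonzero multiple of $h_0^3$ has the form $h_0^3h_{i+1}h_{k+1}$, where $r=2^i+2^k$ is a sum of two digits of $u$, and it spans its bidegree. For $\ell=1,2,3$ we have $H^{1,r+\ell}(\Phi S^\ell)=0$ by Propositions \ref{prop:CE}(a) and \ref{prop:vanishing}. By \eqref{eq:m0}, it follows that $m_0^3\cdot h_ih_k\neq0$ in $H^{2,r+3}(S^3)$. No differential can reach this group, so $h_0^3h_{i+1}h_{k+1}$ is detected in row 3 and is not in the image of $\tau$.
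\end{proof}

\begin{prop}\label{prop:theta}
The map $\theta$ is injective on $H^{7,u+1}$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:CE}(a), a differential hitting this group starts in
\[
H^{4,u+2}(S^2),\qquad H^{2,u+3}(S^4),\qquad\text{or}\qquad H^{0,u+4}(S^6)=0.
\]
The second group lies between $H^{2,u+2}(S^3)=0$ and $H^{2,u+3}(\Phi S^4)$, and the only contribution to the latter is $H^{1,u/2+2}(S^4\otimes M)$. This vanishes by Proposition \ref{prop:vanishing}(b), since a positive number $u/2-2-2^a$ is at least 10 and is not a power of 2.

It remains to show that $H^{4,u+2}(S^2)$ consists of permanent cycles. Let $s\leq4$ with $(s,u)\neq(4,88)$. We claim that the inclusions of the bottom cells induce isomorphisms
\begin{equation}\label{eq:bottom}
H^{s,u}\cong H^{s,u+2}(\Phi M),\qquad H^{s,u}\cong H^{s,u+1}(M)\cong H^{s,u+2}(M\otimes M).
\end{equation}
The connecting map $H^{s,u+2}(\Phi M)\to H^{s+1,u+1}$ is injective by Proposition \ref{prop:even}, and it sends $m_1\cdot x$ to $h_0x$. Likewise $\tau$ is injective on $H^{s,u+1}(M)$ and sends $m_0\cdot x$ to $h_0\,\theta x$. So the first two isomorphisms follow from (E4). The third holds because Proposition \ref{prop:even} gives $H^{i,u+2}(M\otimes\Phi M)=0$ for $i\leq s$.

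Now compare, in internal degree $u+2$, the long exact sequences of
\begin{equation}\label{eq:square}
0\to\Lambda^2\xrightarrow{\iota}M\otimes M\xrightarrow{\alpha}S^2\to0,\qquad
0\to\Phi M\xrightarrow{\beta}S^2\xrightarrow{\pi}\Lambda^2\to0,
\end{equation}
where $\beta(m_{a+1})=m_a^2$. Under \eqref{eq:bottom}, both $\alpha$ and $\beta$ induce the map $x\mapsto m_0^2\cdot x$. If $H^{s-1,u+2}(\Lambda^2)=0$, then $\beta$ is onto on $H^{s-1}$ and injective on $H^s$. The same is then true of $\alpha$, so $H^{s,u+2}(\Lambda^2)=0$. By induction these groups all vanish.

For $u>88$ we conclude that $H^{4,u+2}(S^2)$ consists of the classes $m_0^2\cdot x$. These are permanent cycles, since they represent $h_0^2\,\theta x$. For $u=88$ there is one more generator, which is treated in Proposition \ref{prop:88}.
\end{proof}

\subsection{Adams $d_2$ Differentials}

\begin{proof}[Proof of Theorem \ref{thm:f}]
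The formula is Proposition \ref{prop:d3} together with \eqref{eq:y}. The class $h_1y_{j+1}=\theta(h_0y_j)$ is nonzero on the Adams $E_2$ page, by \eqref{eq:charts} for $j=0$ and by Propositions \ref{prop:h0y} and \ref{prop:theta} for $j\geq1$. By (E4), the source of a $d_2$ hitting it would be a linear combination of $h_0f_{j+2}$ and $h_0h_{j+3}^3h_{j+6}$. Both are $d_2$ cycles, since $d_2(f_{j+2})=0$ and
\[
d_2(h_{j+3}^3h_{j+6})=h_0h_{j+2}^2h_{j+3}^2h_{j+6}+h_0h_{j+3}^3h_{j+5}^2=0
\]
by (E1). So $h_1y_{j+1}$ is nonzero on the $E_3$ page.
\end{proof}

\section{Appendix}

Here we supply the two low-degree checks used above. They are needed only to show that $h_0y_2\neq0$ and $h_1y_2\neq0$, respectively.

\begin{prop}\label{prop:44}
Multiplication by $h_4$ is injective on $H^{2,14}(S^3)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:CE}(b), this map is $h_3:H^{0,8}(Z_{3,2})\to H^{1,16}(Z_{3,2})$. Suppose that it kills a nonzero primitive $\varphi\in S^3\otimes S^2$. Then some $\varphi'$ has coaction $1\otimes\varphi'+\xi_1^8\otimes\varphi$. Pairing $\varphi'$ with \eqref{eq:chi} for $r=11$ gives
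\[
\langle1\otimes\chi\Sq^{11},\varphi'\rangle+\langle1\otimes\chi\Sq^3,\varphi\rangle=0.
\]
The first term is 0, because $S^2$ vanishes in degree 13. The second is 1, because $1\otimes\chi\Sq^3$ spans the indecomposables in its degree. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:88}
The group $H^{4,90}(S^2)$ consists of Cartan-Eilenberg permanent cycles.
\end{prop}
\begin{proof}
Since $H^{0,7}(S^3)=0$, we have $c_0=\tau(\gamma)$ for some $\gamma\in H^{2,6}(M)$. The groups $H^{3,8}(M)\subset H^{4,15}$ and $H^{3,9}(M)\subset H^{4,17}$ vanish, so $\gamma\otimes m_2$ extends to a class $w\in H^{2,10}(M\otimes M)$. Put $w'=(m_0\otimes m_0)\cdot h_2^2$. The isomorphism $H^{4,88}\cong H^{4,89}(M)$ of \eqref{eq:bottom} still holds, with the same proof. Together with Proposition \ref{prop:even}, it shows that $H^{4,90}(M\otimes M)$ has basis
\[
(m_0\otimes m_0)\cdot f_2,\qquad h_4h_6w',\qquad h_4h_6w.
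\]
In particular, $w$ and $w'$ are linearly independent.

Consider \eqref{eq:square} in bidegree $(2,10)$. The cells of $\Phi M$ contribute $m_1\cdot h_2^2$ and $m_3\cdot h_0^2$, which are removed by (D2) and (D1). Hence $\pi$ is injective and $\alpha w'=0$. The cells of $\Lambda^2$ contribute $m_{1,2}\cdot h_1^2$ and the boundary $m_{0,2}\cdot h_0h_2$, so $\iota$ is injective with image $\F\{w'\}$. It follows that $\alpha w\neq0$ and $\iota\pi\alpha w=w'$.

Now pass to bidegree $(4,90)$. The induction in Proposition \ref{prop:theta} gives $H^{3,90}(\Lambda^2)=0$, so $\iota$ and $\beta$ are injective here. The group $H^{4,90}(\Phi M)$ embeds in $H^{5,89}=\F\{h_0f_2\}$, so $\ker\pi$ has basis $m_0^2\cdot f_2$. Since $\iota\pi\alpha(h_4h_6w)=h_4h_6w'\neq0$, the map $\alpha$ has rank at least two, and $H^{4,90}(\Lambda^2)$ has dimension at most one. Therefore $H^{4,90}(S^2)$ is spanned by $m_0^2\cdot f_2$ and $h_4h_6\cdot\alpha w$. The first is a permanent cycle as before. So is the second, because the only possible differential on $\alpha w$ lands in $H^{5,9}=0$.
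\end{proof}

\end{document}
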